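# Irregular primes and the Chern classes of the de Rham bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern classes of the de Rham bundle on the moduli stack $\mathcal A_g$ of principally polarized abelian varieties are torsion. In cohomology their orders are given by denominators of Bernoulli numbers, whereas the known bounds in the Chow ring also contain the numerators. We prove that over $\mathbb Q$ the numerators do occur. Let $g\ge 8k+5$, and work away from $2$ and modulo products of lower classes. Then the order of the $2k$-th Chern class divides the product of the numerator and the denominator of $\zeta(1-2k)$, has the same prime factors, and is equal to it when $K_{4k-2}(\mathbb Z)$ is cyclic. In particular the cohomological bound holds in the Chow ring at an odd prime if and only if that prime is regular.

**Contents**

1. Introduction
2. Preliminaries and conventions
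3. A model family
4. Formulation of the main theorem
5. The case of an arbitrary field, upper bound
6. The case of the complex numbers, denominators and monodromy
7. The case of the rational numbers, numerators
8. Finite fields

Appendix A. Deformation to the normal cone

## 1. Introduction

Recall Mumford's relation between the Chern classes $\lambda_i$ of the Hodge bundle $\mathbb E$. On the moduli stack $\mathcal A_g$ of principally polarized abelian varieties it reads
$$(1+\lambda_1+\dots+\lambda_g)(1-\lambda_1+\dots+(-1)^g\lambda_g)=1$$
in $CH^*(\mathcal A_g)\otimes\mathbb Q$. It was proved there by van der Geer [vdG], and on toroidal compactifications by Esnault and Viehweg [EV]. The left-hand side is the total Chern class $1+r_1+r_2+\cdots$ of the de Rham bundle $\mathbb H=H^1_{dR}$ of the universal family, where $r_k=c_{2k}(\mathbb H)$. With integral coefficients the $r_k$ are therefore torsion classes, and our problem is to find their orders. Write
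$$\frac{B_{2k}}{2k}=-\zeta(1-2k)=\pm\frac{N_k}{D_k}$$
with $N_k,D_k$ positive and coprime. Informally, the answer over $\mathbb Q$ is that $r_k$ has order $N_kD_k$, although only $D_k$ is visible on the complex points. For instance, when $g\ge 53$ the odd part of the order of $c_{12}(\mathbb H)$ in $CH^{12}(\mathcal A_{g,\mathbb Q})$ is exactly $3^2\cdot5\cdot7\cdot13\cdot691$.

The cohomological version of the problem goes back to Grothendieck [Gr], who bounded the Chern classes of rational representations of discrete groups. Ekedahl and van der Geer proved that for $g\ge k$ the order of $r_k$ in the integral cohomology of $\mathcal A_g(\mathbb C)$ is $D_k$ or $2D_k$ ([EvdG], Section 4). They also bounded the order of $\lambda_g$ in the Chow ring, and that order has recently been determined in [Top]. Less was known about the $r_k$ in the Chow ring. Maillot and Rössler [MR1] bounded almost all prime powers in the orders of the corresponding Newton classes, and their bounds are numerators of modified Bernoulli numbers. The large prime factors of these numerators are an obstacle in applications, as Moonen points out in [Mo]. In [MR2], Maillot and Rössler conjectured that over an algebraically closed field of characteristic zero the cohomological bound holds in the Chow ring, for all Gauss–Manin bundles. As far as we know, it had not been decided over any field of characteristic zero whether the numerators are needed.

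The main result (Theorem 4.1) decides this over $\mathbb Q$. Every prime factor of $N_k$ divides the order of $r_k$, and so does the exponent of the odd part of $K_{4k-2}(\mathbb Z)$. We also give an upper bound which is valid at all odd primes and is independent of $g$. It proves the conjecture of [MR2] for $H^1_{dR}$ of abelian schemes at all odd regular primes. The lower bound shows that the conjecture becomes false at each irregular prime if the ground field is allowed to be $\mathbb Q$. We do not treat the prime $2$, and we do not decide whether the irregular torsion survives over $\overline{\mathbb Q}$.

For the lower bound we use a family over $\mathbb Z[1/p]$ built from a cyclotomic ideal class. Its Chern classes are concentrated in one closed fibre, and a deformation to the normal cone computes them. They vanish on the generic fibre, so the main difficulty is to draw from them a conclusion about $\mathcal A_{g,\mathbb Q}$. This is done by showing that the family is invisible to the integral cohomology of the symplectic group. The idea of reaching $K_{4k-2}(\mathbb Z)$ through abelian varieties with cyclic symmetry and cyclotomic ideal classes is that of Feng, Galatius and Venkatesh [FGV]. They use it to compute the Galois action on symplectic $K$-theory, and deduce divisibilities for the odd components of the Chern character of $\mathbb E$. The present article concerns the even components.

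Sections 2 and 3 contain the results we quote and the construction of the model family. The main theorem and its corollaries are stated in Section 4, and the four parts of the theorem are proved in Sections 5–8. The Riemann–Roch formula used for the model family is proved in the appendix.

## 2. Preliminaries and conventions

Throughout, $p$ is an odd prime, $v$ is the $p$-adic valuation, $k\ge1$, and $t=2k$. We put $T=\operatorname{Spec}\mathbb Z[1/p]$. A locally constant $p$-primary sheaf on $T$ has no cohomology in degrees greater than $2$. **All Chow groups are taken with coefficients in $\mathbb Z[1/2]$.**

Chow groups of quotient stacks are those of [EG]. In a bounded range of degrees, the Chow ring and the étale cohomology of $\mathcal A_g$ over a field are those of a smooth quasi-projective scheme mapping to $\mathcal A_g$. In particular there is a cycle class map, compatible with Chern classes. We also write $r_k$ for the Chern class $c_{2k}(\mathbb H)$ in étale or singular cohomology.

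**Definition 1.** A class of codimension $2k$ is *decomposable* if it is a weighted homogeneous polynomial in $r_1,\dots,r_{k-1}$ with coefficients in $\mathbb Z[1/2]$.

We call a prime number $m$ *primitive* if it generates $(\mathbb Z/p^2)^\times$. There are infinitely many. By von Staudt's theorem, $v(D_k)=1+v(t)$ if $p-1$ divides $t$, and $v(D_k)=0$ otherwise. For primitive $m$ we thus have
$$v(m^t-1)=v(D_k),\qquad v\big((m^t-1)B_t/t\big)=v(N_k).\tag{1}$$
By Kummer's criterion and congruences, $p$ is regular if and only if it divides no $N_k$. If $p$ is irregular, the least $k$ with $p\mid N_k$ satisfies $2k\le p-3$.

The following theorem combines work of Quillen, Borel, Soulé, Mazur–Wiles and Voevodsky–Rost. See [We] and [FGV], Section 2.

**Theorem 2.1.** *For $i\ge2$ and $j=1,2$ there are natural isomorphisms*
$$K_{2i-j}(\mathbb Z)\otimes\mathbb Z_p\simeq H^j(T,\mathbb Z_p(i)),$$
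*and the involution given by duality of modules acts on these groups by $(-1)^i$. Moreover:*

- *$K_{4k-2}(\mathbb Z)$ is finite, and its odd part has order $N_k$.*
- *$K_{4k-1}(\mathbb Z)$ is finite, and for primitive $m$ the map $K_{4k-1}(\mathbb Z)_{(p)}\to K_{4k-1}(\mathbb F_m)_{(p)}$ is bijective.*

If $q$ is a power of $p$, the vanishing of $H^3$ then gives
$$H^2(T,\mathbb Z/q(t))\simeq K_{4k-2}(\mathbb Z)/q.\tag{2}$$
Recall also from Quillen that $K_{2i}(\mathbb F_m)=0$ and $K_{2i-1}(\mathbb F_m)\simeq\mathbb Z/(m^i-1)$ for $i\ge1$.

We need two standard statements on the cohomology of $\mathcal A_g$.

**Lemma 2.2.** *Let $f:\mathcal A_{g,T}\to T$ be the projection and $q$ a power of $p$. The sheaves $R^jf_*\mathbb Z/q$ are locally constant and commute with base change. Their fibre at $\operatorname{Spec}\mathbb C$ is $H^j(Sp_{2g}(\mathbb Z),\mathbb Z/q)$.*

*Proof.* For $n\ge3$ the moduli scheme with full level $n$ structure has a smooth proper compactification over $\mathbb Z[1/n]$ whose boundary has relative normal crossings ([FC], Chapters IV and V). The first assertion therefore holds for this scheme ([SGA4½], Th. finitude, Appendice). It passes to $\mathcal A_g$ over $T[1/n]$ by the Hochschild–Serre spectral sequence, and the values $n=3,4$ cover $T$. The last assertion is the uniformization by the Siegel space. ∎

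For $S=T$, $\operatorname{Spec}\mathbb Q$ or $\operatorname{Spec}\mathbb F_\ell$, we denote by $\operatorname{Fil}^\bullet$ the Leray filtration on the cohomology of a stack over $S$. Thus $\operatorname{Fil}^a/\operatorname{Fil}^{a+1}$ is a subquotient of a group $H^a(S,-)$.

**Lemma 2.3.** *Let $g\ge8k+5$. Taking the product with a fixed elliptic curve over $\mathbb Q$ induces isomorphisms*
$$H^j(Sp_{2g+2}(\mathbb Z),C)\simeq H^j(Sp_{2g}(\mathbb Z),C)$$
*for $j\le2t$ and any constant coefficients $C$. It also induces an isomorphism of filtered groups*
$$H^{2t}(\mathcal A_{g+1,\mathbb Q},\mathbb Z/q(t))\simeq H^{2t}(\mathcal A_{g,\mathbb Q},\mathbb Z/q(t)).$$
*These maps preserve polynomials in the $r_j$.*

*Proof.* The group $H_j(Sp_{2g}(\mathbb Z),\mathbb Z)$ is stable for $g\ge2j+5$ ([Ch], Corollary 4.5). This gives the first assertion. Hence the two complexes $\tau_{\le2t}Rf_*\mathbb Z/q(t)$ on $\operatorname{Spec}\mathbb Q$ are isomorphic, which gives the second. Finally, $\mathbb H$ pulls back to $\mathbb H\oplus\mathcal O^2$. ∎

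## 3. A model family

Let $q>1$ be a power of $p$ and $G=\mathbb Z/q$. Let $\Lambda=\mathbb Z[\zeta]$ be the ring generated by a primitive $q$-th root of unity, on which the generator of $G$ acts as $\zeta$. Put $X=[T/G]$, for the trivial action. A $G$-lattice $L$ defines a vector bundle on $X$, again denoted by $L$. We begin with Zarhin's trick in the form of a statement about lattices.

**Lemma 3.1.** *For any $G$-lattice $L$, the $G$-lattice $M=(L\oplus L^\vee)^4$ carries an invariant, positive definite, unimodular symmetric form.*

*Proof.* Choose an invariant positive definite integral form on $L$, so that $L\subset L^\vee$. Choose $n\ge1$ with $nL^\vee\subset L$. By the four squares theorem there is an integral $4\times4$ matrix $s$ with ${}^ts\,s=(n-1)I$. The lattice
$$\{(u,w)\in(L^\vee)^4\oplus(L^\vee)^4 : w-su\in L^4\}$$
is isomorphic to $M$ through $(u,w)\mapsto(u,w-su)$. It is integral, since $\langle u,u'\rangle+\langle w,w'\rangle\equiv n\langle u,u'\rangle\equiv0$ modulo $\mathbb Z$. It contains $L^8$ with index $[L^\vee:L]^4$, so it is unimodular. ∎

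The curve $y^2-y=x^p$ has good reduction over $T$. Let $J$ be its Jacobian, which has dimension $(p-1)/2$.

**Definition 2.** The *model family* attached to $L$ is the abelian scheme $J\otimes_{\mathbb Z}M$ over $T$, with its $G$-action and the invariant principal polarization given by Lemma 3.1. We denote its dimension by $h$ and its classifying morphism by $x_L:X\to\mathcal A_{h,T}$.

Since $H^1_{dR}(J/T)$ is free of rank $p-1$, we have
$$x_L^*\mathbb H\simeq(L\oplus L^\vee)^{4(p-1)}.\tag{3}$$
A symplectic basis of $H_1(J(\mathbb C),\mathbb Z)$ shows that the monodromy of the family over $\mathbb C$ is the composition
$$G\to GL(W)\to Sp(W\oplus W^\vee),\qquad W=(L\oplus L^\vee)^{2(p-1)}.\tag{4}$$

Let now $\ell\equiv1\pmod q$ be a prime and $\mathfrak l\subset\Lambda$ a prime ideal above it. The image of $\zeta$ in $\Lambda/\mathfrak l=\mathbb F_\ell$ is an element $\bar\zeta\in\mu_q(\mathbb F_\ell)$. We denote by $\gamma(\mathfrak l)$ the image of $\bar\zeta^{\otimes(t-1)}$ under the Gysin map
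$$H^0(\mathbb F_\ell,\mathbb Z/q(t-1))\to H^2(T,\mathbb Z/q(t)).$$

**Lemma 3.2.** *Every element of $H^2(T,\mathbb Z/q(t))$ is of the form $\gamma(\mathfrak l)$.*

*Proof.* Let $T'=\operatorname{Spec}\Lambda[1/p]$. The transfer $H^2(T',\mathbb Z/q(t))\to H^2(T,\mathbb Z/q(t))$ is onto, because the trace is a surjection of locally constant sheaves and $H^3$ vanishes on $T$.

The field $\mathbb Q(\zeta)$ is totally imaginary and has one place above $p$, so $\operatorname{Br}(T')=0$. Every element of $H^2(T',\mathbb Z/q(t))$ is therefore of the form $c_1(\mathcal L)\cup\zeta^{\otimes(t-1)}$ for a line bundle $\mathcal L$. By Chebotarev's theorem we can take $\mathcal L=\mathcal O(\mathfrak l)$, with $\mathfrak l$ a prime of degree one. The element is then the Gysin image of $\bar\zeta^{\otimes(t-1)}$ at $\mathfrak l$, and its transfer is $\gamma(\mathfrak l)$. ∎

**Proposition 3.3.** *Let $L=\mathfrak l\oplus\Lambda^{p^n-1}$ with $n$ sufficiently large. In $H^{2t}(X,\mathbb Z/q(t))$, decomposable classes pull back to zero under $x_L$, and the order of $x_L^*r_k$ is divisible by the order of $\gamma(\mathfrak l)$.*

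*Proof.* Let $i:Z=[\operatorname{Spec}\mathbb F_\ell/G]\to X$ be the inclusion. Let $\chi$ be the line bundle on $Z$ given by $\Lambda/\mathfrak l$, and put $l=c_1(\chi)$. Apply Proposition A.1 to the exact sequence $0\to\mathfrak l\to\Lambda\to i_*\chi\to0$. It shows that the image of $i_*$ has square zero and that
$$c(L)=c(\Lambda)^{p^n}\Big(1-i_*\frac1{1+l}\Big).$$
For large $n$ the integers $\binom{p^n}{j}$ with $1\le j\le t$ are divisible by $q$. Then $c(\Lambda)^{p^n}=1$ in degrees at most $2t$, and so
$$c_j(L)=(-1)^ji_*(l^{j-1}),\qquad c_j(L^\vee)=i_*(l^{j-1})\qquad(1\le j\le t).$$
Products of these classes vanish. By (3), decomposable classes pull back to zero and
$$x_L^*r_k=8(p-1)\,i_*(l^{t-1}).$$

The periodic resolution of $G$ shows that $R\Gamma(G,\mathbb Z/q)$ is the direct sum of its cohomology groups, each free of rank one over $\mathbb Z/q$. Hence
$$H^*([S/G],\mathbb Z/q(j))=H^*(G,\mathbb Z/q)\otimes H^*(S,\mathbb Z/q(j))$$
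for $S=T$ and $S=\operatorname{Spec}\mathbb F_\ell$, and $i_*$ is linear over $H^*(G,\mathbb Z/q)$. Over $\overline{\mathbb F}_\ell$ the class $l$ becomes $\eta\otimes\bar\zeta$, where $\eta$ generates $H^2(G,\mathbb Z/q)$. The component of $i_*(l^{t-1})$ in $H^{2t-2}(G,\mathbb Z/q)\otimes H^2(T,\mathbb Z/q(t))$ is therefore $\eta^{t-1}\otimes\gamma(\mathfrak l)$. Since $\eta^{t-1}$ is a generator and $8(p-1)$ is prime to $p$, the proposition follows. ∎

## 4. Formulation of the main theorem

Denote by $e_k$ the exponent of the odd part of $K_{4k-2}(\mathbb Z)$, and by $D_k'$ the odd part of $D_k$. By Theorem 2.1, $e_k$ divides $N_k$ and has the same prime factors.

**Theorem 4.1.** *The class $r_k\in CH^{2k}(\mathcal A_{g,F})$ has the following properties.*

**(a) Upper bound:** *For any field $F$ and any $g$, the class $N_kD_k\,r_k$ is decomposable, and*
$$N_1N_2\cdots N_k\,D_k\,r_k=0.$$
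*The same holds for every abelian scheme with a separable polarization over a smooth quasi-projective $F$-scheme.*

**(b) Denominators:** *Suppose that $F\subset\mathbb C$ and $g\ge8k+5$. If $d$ is an integer such that $d\,r_k$ is decomposable, then $D_k'$ divides $d$.*

**(c) Numerators:** *Suppose that $F=\mathbb Q$ and $g\ge8k+5$. If $d$ is an integer such that $d\,r_k$ is decomposable, then $e_k$ divides $d$.*

**(d) Finite fields:** *Let $p$ be irregular, let $k$ be minimal with $p\mid N_k$, and let $g\ge8k+5$. For a set of primes $\ell$ of positive density, $p$ divides the order of $r_k$ over $F=\mathbb F_\ell$.*

*Remark 4.1.1.* Over $\mathbb Q$ and for $g\ge8k+5$, the order of $r_k$ modulo decomposable classes is thus a multiple of $e_kD_k'$ and a divisor of $N_kD_k'$. The two bounds agree at $p$ when $K_{4k-2}(\mathbb Z)_{(p)}$ is cyclic. This is automatic if $p^2\nmid N_k$, and it holds for all $k$ if $p$ satisfies Vandiver's conjecture (see [We]).

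We record three corollaries.

**Corollary 4.2.** *Let $k\le6$ and $g\ge8k+5$. The order of $r_k$ in $CH^{2k}(\mathcal A_{g,\mathbb Q})$ is $N_kD_k'$. For $k=6$ this number is $3^2\cdot5\cdot7\cdot13\cdot691$.*

*Proof.* We have $N_1=\dots=N_5=1$, $N_6=691$ and $D_6=32760$. ∎

**Corollary 4.3.** *An odd prime $p$ is regular if and only if $D_kr_k=0$ in $CH^{2k}(\mathcal A_{g,\mathbb Q})_{(p)}$ for all $g$ and $k$.*

*Proof.* If $p$ is regular, use (a). Otherwise $p$ divides some $N_k$. It then divides $e_k$ and does not divide $D_k$, and we use (c). ∎

For the Chern character the lower classes play no role.

**Corollary 4.4.** *Let $p>2k+1$ and $g\ge8k+5$. The order of $\operatorname{ch}_{2k}(\mathbb E)$ in $CH^{2k}(\mathcal A_{g,\mathbb Q})_{(p)}$ lies between $p^{v(e_k)}$ and $p^{v(N_k)}$. In particular this class is non-zero if and only if $p$ divides the numerator of $B_{2k}$.*

*Proof.* We have $\operatorname{ch}_t(\mathbb H)=2\operatorname{ch}_t(\mathbb E)$. Moreover $(t-1)!\operatorname{ch}_t(\mathbb H)+r_k$ is a polynomial in $r_1,\dots,r_{k-1}$ over $\mathbb Z_{(p)}$. The lower bound thus follows from (c). The upper bound is Proposition 5.3 below. ∎

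*Remark 4.4.1.* The new torsion cannot be seen on Jacobians. For a smooth proper family of curves $f$ one has $f_*(1-\omega_f)=2-\mathbb H$. Formula (5) below shows that this class is fixed by the Adams operation $\psi^m$ after inverting $m$, so $D_kr_k=0$ by (1) (compare [MR2]). Hence, for $g\ge53$, the class $D_6r_6$ is an element of order $691$ in the kernel of the Torelli pullback $CH^{12}(\mathcal A_{g,\mathbb Q})\to CH^{12}(\mathcal M_{g,\mathbb Q})$.

We first prove (a) by applying Riemann–Roch to the Poincaré bundle. We then study the model family over $\mathbb C$. This gives (b), and also a vanishing statement which allows us to pass from $T$ to $\mathbb Q$ in the proof of (c). Part (d) comes from a closer look at that proof.

## 5. The case of an arbitrary field, upper bound

Let $S$ be a connected smooth quasi-projective $F$-scheme, and $A\to S$ an abelian scheme of dimension $g$ with a separable polarization. By Section 2 it is enough to prove (a) in this situation. The polarization identifies the Hodge bundles of $A$ and of its dual $\widehat A$, so that $\mathbb H=\mathbb E+\mathbb E^\vee$ in $K_0(S)$.

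For $a\ge1$ let $\theta^a:K_0(S)\to K_0(S)[1/a]^\times$ be the multiplicative class with $\theta^a(\mathcal L)=1+\mathcal L+\dots+\mathcal L^{a-1}$ for line bundles. It commutes with the Adams operations. For $f:Y\to S$ smooth and projective, the Adams–Riemann–Roch theorem ([FL], Chapter V, §7) states that
$$\psi^a(f_*w)=f_*\big(\theta^a(\Omega_f)^{-1}\psi^aw\big)\quad\text{in }K_0(S)[1/a].\tag{5}$$
The next identity is a fixed point formula of the kind used by Maillot and Rössler in [MR1].

**Lemma 5.1.** *We have $\theta^a(\mathbb H)=[\mathcal O_{A[a]}]$ in $K_0(S)[1/a]$.*

*Proof.* Let $\mathcal P$ be the Poincaré bundle on $f:A\times_S\widehat A\to S$, and put $\omega=\det\mathbb E$. The derived direct image of $\mathcal P$ on $A$ is $e_*\omega^{-1}[-g]$, where $e$ is the zero section ([La], Section 1). Since $\mathcal P^{\otimes a}\simeq([a]\times1)^*\mathcal P$, flat base change gives
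$$f_*\mathcal P=(-1)^g\omega^{-1},\qquad f_*\mathcal P^{\otimes a}=(-1)^g\omega^{-1}[\mathcal O_{A[a]}].$$
As $\Omega_f\simeq f^*(\mathbb E\oplus\mathbb E)$, formula (5) for $w=\mathcal P$ becomes
$$\theta^a(\mathbb E)^2\,\omega^{1-a}=[\mathcal O_{A[a]}].$$
It remains to note that $\theta^a(\mathbb E^\vee)=\omega^{1-a}\theta^a(\mathbb E)$. ∎

Fix $p$, and a primitive prime $a$ different from the characteristic of $F$. The total Chern class extends to $K_0(S)[1/a]$ with values in $1+CH^{>0}(S)_{(p)}$, since this group is uniquely $a$-divisible.

**Lemma 5.2.** *Let $y\in K_0(S)$ have rank zero. Then*
$$c_t(\theta^a(y))=(a^t-1)\frac{B_t}{t}\,c_t(y)+Q(c_1(y),\dots,c_{t-1}(y)),$$
*where $Q$ is weighted homogeneous of degree $t$ with coefficients in $\mathbb Z_{(p)}$.*

*Proof.* By Jouanolou's device we may suppose that $S$ is affine. Then $y$ is the pullback of $V-\operatorname{rk}V$, for the tautological bundle $V$ on a Grassmannian whose rank and corank are at least $t$. In degrees at most $t$, the Chow ring of this Grassmannian is the polynomial ring in the $c_j(V)$. So $c_t(\theta^a(y))$ is a polynomial over $\mathbb Z_{(p)}$ in the $c_j(y)$, and its coefficients can be computed over $\mathbb Q$.

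With $B_1=1/2$ we have $\log\frac{e^x-1}{x}=\sum_{j\ge1}\frac{B_j}{j}\frac{x^j}{j!}$. Therefore
$$\operatorname{ch}\theta^a(y)=\exp\Big(\sum_{j\ge1}(a^j-1)\frac{B_j}{j}\operatorname{ch}_j(y)\Big).\tag{6}$$
Modulo products of classes of positive degree, $c_t\equiv(-1)^{t-1}(t-1)!\operatorname{ch}_t$, both for $y$ and for $\theta^a(y)$. This gives the coefficient of $c_t(y)$. ∎

*Proof of Theorem 4.1 (a).* It suffices to work in $CH^*(S)_{(p)}$ for each odd $p$. Choose a primitive prime $m$ which does not divide the order of $\Gamma=GL_{2g}(\mathbb Z/a)$. The bundle $\mathcal O_{A[a]}$ is associated with a $\Gamma$-torsor and a permutation representation of $\Gamma$. An element of $\Gamma$ and its $m$-th power have the same fixed points. By the theory of characters (Brauer characters in positive characteristic), $\psi^m$ therefore fixes the class of this representation, and hence $[\mathcal O_{A[a]}]$. By Lemma 5.1,
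$$\theta^a(y)=1\qquad\text{for }y=\psi^m\mathbb H-\mathbb H.\tag{7}$$

The odd Chern classes of $y$ vanish, as $y$ is the sum of a class and its dual. By (1), (7) and Lemma 5.2, for every $j\ge1$ the class $N_jc_{2j}(y)$ is a weighted homogeneous polynomial in the $c_{2i}(y)$ with $i<j$. By induction,
$$N_1\cdots N_j\,c_{2j}(y)=0.$$
On the other hand $c_{2j}(\psi^m\mathbb H)=m^{2j}r_j$, so the Whitney formula gives
$$(m^{2k}-1)\,r_k=c_{2k}(y)+\sum_{0<j<k}r_{k-j}\,c_{2j}(y).$$
Together with (1), this shows that $N_1\cdots N_kD_k$ kills $r_k$.

The same formula shows inductively that $c_{2j}(y)$ is a polynomial in $r_1,\dots,r_j$, and that $c_{2k}(y)\equiv(m^{2k}-1)r_k$ modulo decomposable classes. Since $N_kc_{2k}(y)$ is decomposable, so is $N_kD_kr_k$. ∎

**Proposition 5.3.** *If $p>2k+1$, then $N_k\operatorname{ch}_{2k}(\mathbb H)=0$ in $CH^{2k}(S)_{(p)}$.*

*Proof.* In degrees at most $t$, the Chern character, the exponential and the logarithm are defined over $\mathbb Z_{(p)}$, and (6) holds there. Taking logarithms and using (7), we get
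$$(a^t-1)\frac{B_t}{t}(m^t-1)\operatorname{ch}_t(\mathbb H)=0.$$
We conclude by (1), as $p\nmid D_k$. ∎

## 6. The case of the complex numbers, denominators and monodromy

Cyclic groups were used to detect the denominators by Eckmann and Mislin [EM], and on $\mathcal A_g$ by Ekedahl and van der Geer [EvdG]. To work modulo decomposable classes we take the group very large.

*Proof of Theorem 4.1 (b).* Let $p$ divide $D_k$, so that $p-1$ divides $t$. Take $q=p^\nu$ with $\nu$ large, and the model family for $L=\Lambda$. By Lemma 2.3, the relation which expresses $d\,r_k$ as a decomposable class holds in $H^{2t}(Sp_{2h}(\mathbb Z),\mathbb Z_{(p)})$. We pull it back to $G$.

We have $H^{2j}(G,\mathbb Z_{(p)})=(\mathbb Z/q)\,\eta^j$ for $j>0$, where $\eta$ is the first Chern class of a faithful character. Let $m$ be primitive. By (3), the total Chern class of $x_L^*\mathbb H$ is the reduction of the integral polynomial
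$$\prod_{0\le i<\varphi(q)}(1+m^i\eta)^{8(p-1)}=\sum_ja_j\eta^j.$$
The corresponding power sums are
$$s_j=8(p-1)\frac{m^{j\varphi(q)}-1}{m^j-1}.$$
They satisfy $v(s_j)\ge\nu-1$, with equality for $j=t$. By Newton's identities, $v(a_j)\ge\nu-1-v(t!)$ for $1\le j\le t$, and
$$t\,a_t=-s_t+\sum_{0<j<t}\pm a_js_{t-j}.$$
For large $\nu$ it follows that $q$ divides $a_ia_j$ whenever $1\le i,j\le t$, and that $v(a_t)=\nu-1-v(t)$. Thus decomposable classes pull back to zero, while $x_L^*r_k$ has order $p^{1+v(t)}=p^{v(D_k)}$. ∎

We now return to the family of Proposition 3.3, with $q$ and $\mathfrak l$ fixed.

**Proposition 6.1.** *Let $L=\mathfrak l\oplus\Lambda^{p^n-1}$ with $n$ sufficiently large. Then the monodromy of the model family induces the zero map*
$$H^{2t-2}(Sp_{2h}(\mathbb Z),\mathbb Z_{(p)})\to H^{2t-2}(G,\mathbb Z_{(p)}).$$

*Proof.* For large $n$ we have $h\ge8k+5$, so every class in the source comes from $Sp_\infty(\mathbb Z)$. By (4), it is enough to show that $W$ induces the zero map on $H^{2t-2}(GL_\infty(\mathbb Z),\mathbb Z_{(p)})$. We may replace $BG$ by its skeleton, the lens space $\Sigma=S^{2t+1}/G$.

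For a ring $R$, let $\mathbf K(R)$ be the $0$-connected cover of its $K$-theory spectrum, localized at $p$. Its infinite loop space is $BGL_\infty(R)^+_{(p)}$, which has the same $\mathbb Z_{(p)}$-cohomology as $GL_\infty(R)$. A representation of $G$ on a free $R$-module defines an element of $\mathbf K(R)^0(\Sigma)$, additively in direct sums. Let $\xi\in\mathbf K(\mathbb Z)^0(\Sigma)$ be the class of $W$.

As $p$ is odd, duality splits $\mathbf K(\mathbb Z)$ into eigenspectra $\mathbf K^+\oplus\mathbf K^-$. Since $W\simeq W^\vee$, the class $\xi$ comes from $\mathbf K^+$. Let $m$ be a primitive prime, and let $\Phi$ be the fibre of $\mathbf K^+\to\mathbf K(\mathbb F_m)$. By Theorem 2.1, $\mathbf K^+$ has homotopy only in degrees congruent to $2$ or $3$ modulo $4$. The spectrum $\mathbf K(\mathbb F_m)$ has homotopy only in degrees congruent to $3$ modulo $4$, and in those degrees the map is bijective. Hence
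$$\pi_j\Phi=\begin{cases}K_j(\mathbb Z)_{(p)}&\text{if }j>0\text{ and }j\equiv2\pmod4,\\0&\text{otherwise.}\end{cases}$$
These groups are finite and lie in even degrees.

We have $m\ne\ell$, since $\ell\equiv1\pmod p$. So $\mathfrak l\otimes\mathbb F_m\simeq\Lambda\otimes\mathbb F_m$, and $W\otimes\mathbb F_m$ is a sum of $p^n$ copies of one representation. The group $\mathbf K(\mathbb F_m)^0(\Sigma)$ is a finite $p$-group which does not depend on $n$. For large $n$ the image of $\xi$ in it is therefore zero, and $\xi$ lifts to $\Phi^0(\Sigma)$.

The lens space is a circle bundle over $\mathbb{CP}^t$. The cofibre of the projection is a Thom space, with cells only in even dimensions, so its reduced $\Phi^1$ vanishes. Thus $\Phi^0(\mathbb{CP}^t)\to\Phi^0(\Sigma)$ is onto, and $\xi$ factors up to homotopy as
$$\Sigma\to\mathbb{CP}^t\to\Omega^\infty\Phi\to BGL_\infty(\mathbb Z)^+_{(p)}.$$
The space $\Omega^\infty\Phi$ has no rational cohomology in positive degrees, and the cohomology of $\mathbb{CP}^t$ is torsion free. So every class of positive degree with coefficients in $\mathbb Z_{(p)}$ vanishes already on $\mathbb{CP}^t$. ∎

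## 7. The case of the rational numbers, numerators

Choose $q$ such that it kills $K_{4k-2}(\mathbb Z)_{(p)}$. By (2) and Lemma 3.2 we can choose $\mathfrak l$ such that $\gamma(\mathfrak l)$ has order $p^{v(e_k)}$. Next choose $L=\mathfrak l\oplus\Lambda^{p^n-1}$ such that Propositions 3.3 and 6.1 apply and $h\ge8k+5$. Finally let $q'\ge q$ be a power of $p$ such that $q'/q$ kills the torsion of the finitely generated module $H^{2t-1}(Sp_{2h}(\mathbb Z),\mathbb Z_{(p)})$.

**Proposition 7.1.** *Let $z\in H^{2t}(\mathcal A_{h,T},\mathbb Z/q'(t))$, and suppose that its restriction to $\mathcal A_{h,\mathbb Q}$ lies in $\operatorname{Fil}^2$. Then $x_L^*z$ maps to zero in $H^{2t}(X,\mathbb Z/q(t))$.*

*Proof.* Put $R^j=R^jf_*\mathbb Z/q'(t)$, a locally constant sheaf by Lemma 2.2. No differential enters the first two columns of the Leray spectral sequence. For $S=T$ and for $S=\operatorname{Spec}\mathbb Q$ we thus have inclusions
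$$\operatorname{Fil}^0/\operatorname{Fil}^1\subset H^0(S,R^{2t}),\qquad\operatorname{Fil}^1/\operatorname{Fil}^2\subset H^1(S,R^{2t-1}).$$
Restriction from $T$ to $\mathbb Q$ is injective on $H^0$ and $H^1$ of locally constant sheaves, because $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\pi_1(T)$ is onto. So $z$ itself lies in $\operatorname{Fil}^2$. Since $\operatorname{Fil}^3=0$ over $T$, it comes from $H^2(T,R^{2t-2})$.

Pullback by $x_L$ and reduction modulo $q$ give a morphism to the Leray spectral sequence of $X\to T$, where again $\operatorname{Fil}^3=0$. It is therefore enough to show that the induced morphism of sheaves vanishes on $R^{2t-2}$. Both sheaves are locally constant, so this can be checked at $\operatorname{Spec}\mathbb C$. There the morphism is the composition
$$H^{2t-2}(Sp_{2h}(\mathbb Z),\mathbb Z/q')\to H^{2t-2}(Sp_{2h}(\mathbb Z),\mathbb Z/q)\to H^{2t-2}(G,\mathbb Z/q).$$
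The first map multiplies the Bockstein of a class in $H^{2t-1}(Sp_{2h}(\mathbb Z),\mathbb Z_{(p)})$ by $q'/q$. By the choice of $q'$, its image consists of reductions of classes with coefficients in $\mathbb Z_{(p)}$. The second map kills these by Proposition 6.1. ∎

*Proof of Theorem 4.1 (c).* Suppose that $d\,r_k=Q(r_1,\dots,r_{k-1})$ in $CH^{2k}(\mathcal A_{g,\mathbb Q})$. Consider the class
$$z=d\,r_k-Q(r_1,\dots,r_{k-1})\in H^{2t}(\mathcal A_{h,T},\mathbb Z/q'(t)).$$
Both $g$ and $h$ are at least $8k+5$. The cycle class map and Lemma 2.3 therefore show that $z$ vanishes on $\mathcal A_{h,\mathbb Q}$. By Proposition 7.1, $x_L^*z$ vanishes modulo $q$. By Proposition 3.3, $d$ is then divisible by the order $p^{v(e_k)}$ of $\gamma(\mathfrak l)$. As $p$ was an arbitrary odd prime, $e_k$ divides $d$. ∎

## 8. Finite fields

In this section $p$ is irregular and $k$ is minimal with $p\mid N_k$, so that $t\le p-3$. We keep the choices of Section 7 and put $C=K_{4k-2}(\mathbb Z)_{(p)}$. We use the following description of $Y=BSp_\infty(\mathbb Z)^+_{(p)}$. Its first part rests on work of Karoubi.

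**Theorem 8.1** ([FGV], Sections 1.1 and 1.2). *For $j\ge1$ we have*
$$\pi_{4j-2}Y\simeq\mathbb Z_{(p)}\oplus K_{4j-2}(\mathbb Z)_{(p)},\qquad\pi_{4j-1}Y\simeq K_{4j-1}(\mathbb Z)_{(p)},$$
*and the other homotopy groups vanish. The groups $\pi_*Y\otimes\mathbb Z_p$ carry a Galois action for which the Hurewicz map to the stable homology of $\mathcal A_g$ is equivariant. This action is trivial on the torsion of $\pi_{4j-2}Y\otimes\mathbb Z_p$.*

**Lemma 8.2.** *For $g\ge8k+5$, the sheaf $R^{2t-1}f_*\mathbb Z/q'$ on $T$ is constant.*

*Proof.* Since $t\le p-3$, we have $K_{4j-1}(\mathbb Z)_{(p)}=0$ for $j\le k$. So in degrees at most $2t-1$ the homotopy of $Y$ lies in even degrees. By the minimality of $k$ it is torsion free, apart from the summand $C$ in degree $2t-2$.

In degrees less than $2p$, the $p$-local homology of $K(\mathbb Z_{(p)},2j)$ is free and lies in even degrees. The Postnikov invariants of $\tau_{\le2t-1}Y$ have odd degree less than $2p$, so they vanish one after the other. Thus $\tau_{\le2t-1}Y$ is a product of Eilenberg–Mac Lane spaces. It follows that $H_{2t-1}(Y,\mathbb Z_p)=0$, and that the Hurewicz map identifies $C$ with the torsion of $H_{2t-2}(Y,\mathbb Z_p)$.

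The Bockstein then gives an equivariant isomorphism $H_{2t-1}(Y,\mathbb Z/q')\simeq C$. By Theorem 8.1 the Galois action on this group is trivial. By Lemmas 2.2 and 2.3, its dual is the fibre of the sheaf in question. ∎

*Proof of Theorem 4.1 (d).* Consider $r_k\in H^{2t}(\mathcal A_{g,T},\mathbb Z/q'(t))$. Its restriction to $\mathcal A_{g,\mathbb C}$ is killed by $2D_k$ ([Gr], and [EvdG], Section 4), which is prime to $p$. So $r_k$ lies in $\operatorname{Fil}^1$ and defines a class
$$u\in H^1(T,R^{2t-1}f_*\mathbb Z/q'(t)).$$
If $u$ were zero, Lemma 2.3 would put $r_k$ in $\operatorname{Fil}^2$ on $\mathcal A_{h,\mathbb Q}$. Propositions 7.1 and 3.3 would then give $\gamma(\mathfrak l)=0$, which is false. Hence $u\ne0$. By Lemma 8.2, $u$ has a non-zero component $u_1\in H^1(T,\mathbb Z/p^b(t))$ for some $b\ge1$.

As $p-1$ does not divide $t$, we have $H^1((\mathbb Z/p^b)^\times,\mathbb Z/p^b(t))=0$. So $u_1$ restricts to a non-zero homomorphism
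$$\pi_1(\operatorname{Spec}\mathbb Z[1/p,\zeta_{p^b}])\to\mathbb Z/p^b.$$
By Chebotarev's theorem it is non-zero on the Frobenius elements of a set of primes of degree one which has positive density. Let $\ell$ lie below such a prime. Then $u$ has non-zero restriction to $\operatorname{Spec}\mathbb F_\ell$. By base change, the class of $r_k$ in $H^{2t}(\mathcal A_{g,\mathbb F_\ell},\mathbb Z/q'(t))$ is non-zero. Hence $p$ divides the order of $r_k$ in $CH^{2k}(\mathcal A_{g,\mathbb F_\ell})$. This finishes the proof of the main theorem. ∎

## Appendix A. Deformation to the normal cone

Section 3 uses a special case of Jouanolou's Riemann–Roch theorem without denominators [Jo]. Our divisor is a closed fibre of an arithmetic scheme, so we include the usual proof (cf. [Fu], Section 15.3) in that setting.

Cohomology has coefficients in $\mathbb Z/q$ and its Tate twists. We use the Gysin maps for projective morphisms of regular $\mathbb Z[1/p]$-schemes [Ri]. They are functorial, satisfy the projection formula, and send $1$ on a regular divisor $D$ to $c_1(\mathcal O(D))$.

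**Proposition A.1.** *Let $X$ be a regular quasi-projective $T$-scheme, and $i:Z\to X$ a regular principal divisor. Let*
$$0\to V'\to V\to i_*\chi\to0$$
*be exact, where $V,V'$ are vector bundles on $X$ and $\chi$ is a line bundle on $Z$. Then the image of $i_*$ has square zero, and*
$$\frac{c(V)}{c(V')}=1+i_*\frac1{1+c_1(\chi)}.$$
*The same holds for $X=[T/G]$ and $Z=[\operatorname{Spec}\mathbb F_\ell/G]$.*

*Proof.* The normal bundle $N$ of $Z$ is trivial. The self-intersection formula gives
$$i_*(\alpha)\,i_*(\beta)=i_*(\alpha\,\beta\,c_1(N))=0.$$

Let $\mathfrak M$ be the blow-up of $\mathbb P^1_X$ along $Z\times\{\infty\}$. It is regular, and we let $\pi:\mathfrak M\to X$ be the projection. The strict transform of $\mathbb P^1_Z$ is a divisor $j:\mathbb P^1_Z\to\mathfrak M$. The fibre of $\mathfrak M$ at $0$ is a copy $X_0$ of $X$, transversal to $j$. The fibre at $\infty$ is $\widetilde X+P$. Here $\widetilde X\simeq X$ does not meet $j$. The exceptional divisor $P=\mathbb P(N\oplus1)$ meets $j$ transversally in a section $Z_\infty$, whose class $\delta$ on $P$ satisfies $\delta^2=0$.

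The kernel $\mathcal V'$ of the surjection $\pi^*V\to j_*(\chi|_{\mathbb P^1_Z})$ is a vector bundle. Put
$$\kappa=c(\pi^*V)/c(\mathcal V')-1,\qquad l=c_1(\chi).$$
By transversality, $\kappa$ restricts to $c(V)/c(V')-1$ on $X_0$ and to $0$ on $\widetilde X$. On $P$ the quotient sheaf has the Koszul resolution $\chi(-Z_\infty)\to\chi$, so that
$$\kappa|_P=\frac{1+l}{1+l-\delta}-1=\frac{\delta}{1+l}.$$
The divisors $X_0$ and $\widetilde X+P$ are linearly equivalent. Multiplying $\kappa$ by their common class and applying $\pi_*$, we obtain
$$\frac{c(V)}{c(V')}-1=(\pi|_P)_*\frac{\delta}{1+l}=i_*\frac1{1+l}.$$

For the stack $[T/G]$, let $U$ be the free locus in a sum of copies of the regular representation of $G$ over $T$. The morphism $U/G\to[T/G]$ is smooth. With enough copies it induces isomorphisms on cohomology in any prescribed range of degrees. The assertion thus follows from the one for $U/G$. ∎
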